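\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Spt}{\mathbf{Spt}}
\newcommand{\sSpt}{\mathbf{sSpt}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\NAlg}{\mathbf{NAlg}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Hp}{\mathcal{H}_\bullet}
\newcommand{\PS}{\mathrm{P}_\Sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
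\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Sph}{\mathbf S}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Normed motivic spectra are strictly commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a point-set model for the normed motivic spectra of Bachmann and Hoyois. Over any noetherian scheme, they are the strictly commutative monoids in symmetric $\mathbf P^1$-spectra of simplicial \'etale sheaves, taken up to a suitable notion of stable equivalence. All norm maps and all their coherences thus arise from strict commutativity and Galois descent for sets.

The result rests on a new positive stable model structure for motivic spectra, whose cells are indexed by finite \'etale schemes instead of finite sets. We show that every operad is admissible for this model structure, and that a map of operads in simplicial sheaves induces a Quillen equivalence if all its twisted forms are motivic equivalences. As applications, normed spectra are the algebras over the operad of linear embeddings, and strict symmetric powers compute free normed spectra.
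\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many cohomology theories of algebraic varieties carry more multiplicative structure than a cup product. For a finite \'etale map $p\colon Y\to X$, Chow groups and algebraic $K$-theory admit norm maps
$$\mathrm H(Y)\to \mathrm H(X).$$
These are multiplicative but not additive, and they reduce to the $n$-fold product if $Y$ consists of $n$ copies of~$X$. Bachmann and Hoyois \cite{BH} lifted this structure to spectra. They construct functors $p_\otimes\colon\SH(Y)\to\SH(X)$ and define a \emph{normed spectrum} over $S$ to be a motivic spectrum $E$ with maps
$$p_\otimes E_Y\to E_X$$
for all finite \'etale maps between smooth $S$-schemes, subject to an infinite hierarchy of coherences. Motivic cohomology, homotopy $K$-theory and algebraic cobordism are examples. Keeping only the split covers recovers the weaker notion of an $\mathrm E_\infty$-ring.

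For $\mathrm E_\infty$-rings the coherences can be removed. By work of Hornbostel \cite{Hor} and Pavlov--Scholbach \cite{PS}, they are modeled by strictly commutative monoids in symmetric $\mathbf P^1$-spectra of simplicial presheaves. These models do not encode norms, and by \cite[Theorem~4.6]{PS} no other choice of a contractible operad changes this. Our main theorem says that the norms appear once presheaves are replaced by \'etale sheaves:

\begin{theorem}
(See Theorem~\ref{main} and Corollary~\ref{etale}.)
Let $S$ be a noetherian scheme. Consider the category of strictly commutative monoids in symmetric $\mathbf P^1$-spectra of pointed simplicial \'etale sheaves on $\Sm_S$. Its localization at the stable equivalences of Definition~\ref{stable} is the $\infty$-category of normed motivic spectra over~$S$.
\end{theorem}

Only the sets of simplices are required to be \'etale sheaves. The homotopy theory is that of the Nisnevich topology, and the cohomology theories need not satisfy \'etale descent. In the same way, strict group actions suffice to model genuine equivariant spaces \cite{Elm}.

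It is convenient to work with \emph{Galois sheaves}, i.e., presheaves with descent along finite \'etale covers. A symmetric spectrum $E$ of Galois sheaves can be evaluated on finite \'etale schemes. If $A\to U$ has degree $n$, we let $E(U,A)$ be the simplicial set of $\Sigma_n$-equivariant maps from the torsor of $A$ to $E_n$. If $E$ is a commutative ring spectrum and $A\to B\to U$ are finite \'etale, the multiplication descends to a norm map $E(B,A)\to E(U,A)$. The following model structure makes these data homotopically meaningful.

\begin{theorem}
(See Theorems \ref{comparison}, \ref{existence} and~\ref{admissible}.)
Symmetric $\mathbf P^1$-spectra of simplicial Galois sheaves carry a positive stable model structure that presents $\SH(S)$. It transfers to the algebras over any operad in spectra, in particular to commutative ring spectra.
\end{theorem}

Rectification now depends on more than the underlying homotopy types of the operads. The $n$th level of an operad can be twisted by any finite \'etale scheme of degree $n$, and these twisted forms have to be taken into account.

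\begin{theorem}
(See Theorem~\ref{rectification}.)
Let $O\to O'$ be a map of operads in simplicial Galois sheaves that induces motivic equivalences on all twisted forms of all levels. Then it induces a Quillen equivalence between $O$-algebras and $O'$-algebras in spectra.
\end{theorem}

The Barratt--Eccles operad has twisted forms that are not contractible. The operad of linear embeddings $(\mathbf A^\infty)^n\to\mathbf A^\infty$ does not, and this gives the first of the following applications.

\begin{theorem}
(See Corollaries \ref{linear}, \ref{powers} and~\ref{relative}.)
Algebras over the operad of linear embeddings model normed spectra. For a cofibrant spectrum $M$, the free normed spectrum on $M$ is $\bigvee_n M^{\wedge n}/\Sigma_n$. For any commutative ring spectrum $E$, strictly commutative $E$-algebras model normed spectra under~$E$.
\end{theorem}

After the preliminaries in \S\ref{prelim}, we study in \S\ref{stablesection} the levelwise homotopy theory $\cL$ of spectra and its stabilization $\cL^\st$. Operadic algebras are treated in \S\ref{operads}. The main theorem is proved in \S\ref{normed}, by means of the following chain of functors. Underneath we indicate where each of them is analyzed.
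$$\begin{array}{ccccccc}
\CAlg(\sSpt)&\longrightarrow&\NAlg(\cL)&\longrightarrow&\NAlg(\cL^\st)&\stackrel\sim\longleftarrow&\NAlg(\SH).\\
&\ref{free}&&\ref{normsstable}&&\ref{comparison}&
\end{array}$$
The central point is that free commutative ring spectra on positive cells are already free normed algebras in $\cL$, before any localization. Indeed, free normed algebras are given by groupoids of factorizations $C\to B\to W$ into finite \'etale maps. Positivity forces $C\to B$ to be surjective, so these groupoids are sets, and Galois descent identifies them with strict symmetric powers. The motivic and stable localizations are then carried out on the normed side, where they are easy to control.

The positive model structure, and the idea of using it to make symmetric groups act freely, are due to Smith; see \cite{MMSS}. Motivic symmetric spectra were introduced by Jardine \cite{Jar}, and their positive structures are studied in \cite{Hor,GG,PS}. The plan of \S\ref{operads} follows \cite{PS,PS2}. Their results do not apply directly, since the equivalences of $\Sigma_n$-objects in \cite{PS} ignore the group action, whereas ours depend on it. The proof of Theorem~\ref{comparison} adapts an idea of Hovey \cite[Theorem~9.1]{Hov}.

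The closest earlier work is equivariant. Hill, Hopkins and Ravenel \cite{HHR} exploited the norms of strictly commutative $G$-ring spectra, and Blumberg and Hill \cite{BlH} described them by operads. Hausmann \cite{Hau} evaluates symmetric spectra on finite $G$-sets, which is the pattern for our evaluation on finite \'etale schemes. Lenz, Linskens and P\"utzst\"uck \cite{LLP} proved that normed algebras in genuine $G$-spectra are modeled by strictly commutative $G$-symmetric ring spectra. We prove the motivic counterpart of their theorem by an argument that does not use it. We know of no earlier point-set model for normed motivic spectra.

\section{Preliminaries on spectra}\label{prelim}

\subsection{Categorical preliminaries}

Throughout, $S$ is a noetherian scheme and $\Sm_X$ is the category of smooth quasi-projective $X$-schemes, where $X$ is itself in $\Sm_S$. Quasi-projectivity ensures that finite \'etale descent and Weil restriction are available. It changes neither $\SH$ nor the notion of a normed spectrum \cite[\S6.1, Proposition~7.6]{BH}. A \emph{cover} of $U$ is a finite \'etale $U$-scheme, possibly empty. It is \emph{positive} if it surjects onto~$U$.

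A functor is a \emph{localization} if it exhibits its target as the $\infty$-categorical localization of its source at the maps it inverts. For a small category $\cG$ with finite coproducts, $\PS(\cG)$ denotes the $\infty$-category of presheaves of spaces that send finite coproducts to products. It is freely generated by $\cG$ under sifted colimits \cite[\S5.5.8]{HTT}, so every functor $\cG\to\cG'$ extends to $\PS$. The following lemma is standard.

\begin{lemma}\label{quillen}
Let $\cA$ be a locally presentable category and $\cG\subset\cA$ a full subcategory of finitely presentable objects, closed under finite coproducts. The nerve
$$N\colon\mathbf s\cA\to\PS(\cG),\qquad N(M)(G)=|\Hom(G,M_\bullet)|,$$
is a localization and is essentially surjective on arrows. Every $M$ functorially receives an $N$-equivalence from an object that is degreewise a coproduct of objects of~$\cG$.
\end{lemma}

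\begin{proof}
The functors $\Hom(G,-)$ commute with limits and filtered colimits, hence with path objects and $\mathrm{Ex}^\infty$. Quillen's argument \cite[\S II.4]{Qui} gives a model structure on $\mathbf s\cA$ whose weak equivalences and fibrations are created by these functors. Its generating cofibrations are $G\otimes\partial\Delta^n\to G\otimes\Delta^n$, so its cell complexes are degreewise coproducts of objects of~$\cG$.

The same applies to the category $\cA'$ of product-preserving functors $\cG^\op\to\mathbf{Set}$, and $\mathbf s\cA'$ presents $\PS(\cG)$ \cite[Corollary~5.5.9.3]{HTT}. The restricted Yoneda functor $\mathbf s\cA\to\mathbf s\cA'$ is right Quillen and creates weak equivalences. The unit of the adjunction is an isomorphism on filtered colimits of representables, hence on cell complexes. So this is a Quillen equivalence.
\end{proof}

\subsection{Spectra of Galois sheaves}

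A \emph{Galois sheaf} on $\Sm_X$ is a sheaf of sets for the topology whose coverings are the finite, jointly surjective families of finite \'etale maps. Schemes and \'etale sheaves are Galois sheaves.

Let $W\in\Sm_X$ be connected, with fundamental group $\Pi$ and universal pro-cover $\tilde W$. The functors $K\mapsto K(\tilde W)$ form a conservative family of points of this topos. They take values in discrete $\Pi$-sets, and
$$K(W)=K(\tilde W)^\Pi.$$
Hence evaluation on $W$ commutes with filtered colimits, coproducts and pushouts along monomorphisms. For pointed sheaves it commutes with wedges and smash products.

We write $\otimes$ for the convolution product of symmetric sequences. Let $T=(\mathbf P^1,\infty)$ and let $\Sph=(T^{\wedge n})_{n\ge0}$ be the free commutative monoid on $T$ placed in level one. The category $\Spt_X$ of \emph{discrete spectra} consists of the $\Sph$-modules in symmetric sequences of pointed Galois sheaves on $\Sm_X$. Its monoidal product is denoted by~$\wedge$. A \emph{spectrum} is a simplicial object in $\Spt_X$. We write $\sSpt$ for the category of spectra over~$S$.

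Let $\cP_X$ be the category of pairs $(U,A)$, where $U\in\Sm_X$ and $A$ is a cover of $U$. Its morphisms are the cartesian squares. It has finite coproducts and a symmetric monoidal product $(U\times_XV,A\sqcup B)$, where we omit the pullbacks of covers from the notation.

If $A$ has degree $n$, let $P_A\to U$ be the $\Sigma_n$-torsor of its trivializations, and let $h(U,A)$ be the symmetric sequence given by $P_A$ in level $n$. In general, $h(U,A)$ is the coproduct of these sequences over the parts of $U$ where the degree is constant. The functor $h$ is fully faithful and symmetric monoidal. For a symmetric sequence $Z$ we put
$$Z(U,A)=\Hom(h(U,A),Z),\qquad F(U,A)=\Sph\otimes h(U,A)_+.$$
Thus $\Hom(F(U,A),M)=M(U,A)$ for a discrete spectrum $M$. The objects $F(U,A)$ span a full subcategory $\cG_X\subset\Spt_X$ to which Lemma~\ref{quillen} applies.

If $Y$ is a symmetric sequence with an additional action of $\Sigma_n$ and $B$ is a cover of $W$ of degree $n$, we write $Y(W,C;B)=Y(P_B,C)^{\Sigma_n}$.

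\begin{lemma}\label{sections}
Let $W$ be connected, $C$ a cover of $W$, and $Y$, $Z$ pointed symmetric sequences.
\begin{enumerate}
\item We have $(Y\otimes Z)(W,C)=\bigvee_{C=C'\sqcup C''}Y(W,C')\wedge Z(W,C'')$.
\item We have $\Sph(W,C)=\bigwedge_iT(C_i)$, where the $C_i$ are the components of $C$. Moreover,
$$F(U,A)(W,C)=\bigvee_{f\colon W\to U,\ f^*A\hookrightarrow C}\Sph(W,C\setminus f^*A).$$
\item Suppose that $\Sigma_n$ acts on $Y$ and that $Z$ is trivial in level zero. Then
$$(Y\otimes_{\Sigma_n}Z^{\otimes n})(W,C)=\bigvee_{C=C'\sqcup C'',\ C''\twoheadrightarrow B}Y(W,C';B)\wedge\bigwedge_iZ(B_i,C''|_{B_i}).$$
Here $C''\twoheadrightarrow B$ runs through the isomorphism classes of surjections onto covers of $W$ of degree $n$, and the $B_i$ are the components of~$B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluate on $\tilde W$, where $C$ becomes a finite $\Pi$-set, and take fixed points. The fixed points of a wedge indexed by a $\Pi$-set are the wedge, over the fixed indices, of the fixed points of the summands. The fixed points of a smash product indexed by a finite $\Pi$-set are the smash product, over the orbits, of the fixed points under the stabilizers. This gives (1) and (2).

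In (3), the value of $Y\otimes Z^{\otimes n}$ on $\tilde W$ is a wedge indexed by the decompositions of $C$ into $C'$ and $n$ numbered nonempty blocks. The group $\Sigma_n$ permutes these indices freely. The quotient is therefore a wedge indexed by $C'$ and an unordered partition of its complement into $n$ blocks. Such an index is $\Pi$-fixed precisely if it comes from a surjection $C''\to B$ over $W$. Taking the fixed points of the corresponding summand gives the formula.
\end{proof}

\subsection{Norms}

Let $\Span$ be the $(2,1)$-category whose objects are those of $\Sm_S$ and whose morphisms are the spans $X\xleftarrow fY\xrightarrow pX'$ with $p$ finite \'etale. A \emph{normed category} is a functor $\cD\colon\Span\to\mathbf{Cat}_\infty$ that preserves finite products. The value on the above span is denoted by $p_\otimes f^*$. The fold maps make every $\cD(X)$ symmetric monoidal.

A \emph{normed algebra} in $\cD$ is a section of the associated cocartesian fibration that is cocartesian over the backward maps $f$. By cancellation for cocartesian arrows, it suffices to require this for the structure maps $x\colon X\to S$. Normed algebras form an $\infty$-category $\NAlg(\cD)$, and $\NAlg(\SH)$ is the $\infty$-category of normed spectra \cite[Definition~7.1]{BH}. We use two facts from op.~cit.

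\begin{enumerate}
\item[(N1)] \cite[Corollaries C.13 and C.16]{BH} A presheaf $\cD$ of symmetric monoidal categories on $\Sm_S$ that satisfies finite \'etale descent extends uniquely and functorially to a normed category, and $\NAlg(\cD)\simeq\CAlg(\cD(S))$. The norm along a cover of degree $n$ is obtained by descent from the $n$-fold product.
\end{enumerate}

This applies to $\Spt_X$, to $\cP_X$, and to the category $\Sm_{X+}$ of pointed schemes of the form $U_+$. For $p\colon Y\to X$ and $(U,A)\in\cP_Y$ we find
$$p_\otimes(U,A)=(U',e^*A),$$
where $U'$ is the Weil restriction of $U$ along $p$, and $e\colon U'\times_XY\to U$ is the evaluation map. Here $e^*A$ is regarded as a cover of $U'$. The functor $F\colon\cP\to\Spt$ is symmetric monoidal, hence normed. It follows that $\cG$ is a normed subcategory of $\Spt$.

Put $\cV(X)=\PS(\Sm_{X+})$. This is the $\infty$-category of presheaves of pointed spaces on the connected objects of $\Sm_X$. Its motivic localization is $\Hp(X)$, and $\SH(X)=\Hp(X)[T^{-1}]$ in presentably symmetric monoidal $\infty$-categories \cite{Rob}.

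\begin{enumerate}
\item[(N2)] \cite[Theorem~3.3, Lemma~4.1, \S6.1]{BH} The functors $f^*$ and $p_\otimes$ on $\cV$ preserve motivic equivalences. Consider normed categories that have sifted colimits, with all functors preserving them. Among these, $\cV\to\SH$ is the initial morphism that inverts motivic equivalences and makes the Thom spaces of vector bundles invertible.
\end{enumerate}

\begin{lemma}\label{adjunction}
Let $\varphi\colon\cD\to\cD'$ be a morphism of normed categories. Suppose each $\varphi_X$ has a right adjoint $\psi_X$, and $x^*\psi_S\to\psi_Xx^*$ is an equivalence for all $x\colon X\to S$. Then $\varphi$ and $\psi$, applied fiberwise, define an adjunction $\NAlg(\cD)\rightleftarrows\NAlg(\cD')$.
\end{lemma}

\begin{proof}
By the dual of \cite[Proposition~7.3.2.6]{HA}, the $\psi_X$ form a right adjoint relative to $\Span$. This gives an adjunction on sections. Both adjoints preserve the sections that are cocartesian over the maps~$x$.
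\end{proof}

\section{The stable model structure}\label{stablesection}

\subsection{Definitions}

Let $\cL(X)=\PS(\cG_X)$. This is a normed category with presentably symmetric monoidal values. Its product is again denoted by $\wedge$. By Lemma~\ref{quillen}, the nerve $N$ exhibits $\cL(X)$ as the localization of spectra at the \emph{level equivalences}, i.e., the maps inducing weak equivalences on all $M(U,A)$. If this is only required for positive covers $A$, we speak of a \emph{positive level equivalence}. The functor $U_+\mapsto F(U,\emptyset)$ induces a normed functor $\Sigma^\infty\colon\cV\to\cL$.

For $u\colon U\to X$ in $\Sm_X$, the functor $u^*$ on discrete spectra has a left adjoint $u_\sharp$, which sends $F(V,A)$ to $F(V,A)$. The adjunction restricts to $\cG$ and extends to $\cL$. The functors $u_\sharp$ satisfy base change and the projection formula. For $p\colon Y\to X$ finite \'etale and $u\colon U\to Y$ in $\Sm_Y$, they also satisfy the distributive law
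\begin{equation}\label{distributive}
u'_\sharp\, p'_\otimes\, e^*\simeq p_\otimes u_\sharp,
\end{equation}
where $u'\colon U'\to X$ is the Weil restriction and $p'\colon U'\times_XY\to U'$ is the projection. Indeed, in all three cases there is a canonical transformation between functors that preserve sifted colimits. On the objects $F(V,A)$ it is a standard isomorphism of fiber products or Weil restrictions.

We call a spectrum \emph{flat} if it is degreewise a filtered colimit of objects of $\cG_X$. The strict functors $f^*$, $u_\sharp$, $p_\otimes$ and $\wedge$ preserve $\cG$ and filtered colimits, and they act degreewise. Hence $N$ commutes with them on flat spectra.

For $(U,A)\in\cP_X$ there is an adjunction
$$F_{U,A}\colon\cV(U)\rightleftarrows\cL(X):\!\ev_{U,A},$$
where $F_{U,A}(K)=u_\sharp(F(U,A)\wedge\Sigma^\infty K)$ and $\ev_{U,A}(M)(W)=M(W,A)$. For a cover $q\colon B\to U$ we put $T^B=q_\otimes T\in\cV(U)$.

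\begin{lemma}\label{evaluation}
\begin{enumerate}
\item The functors $\ev_{U,C}$ are jointly conservative, preserve colimits and are $\cV(X)$-linear. The nerve $N$ preserves wedges, filtered colimits and pushouts along monomorphisms, and it takes diagonals to geometric realizations.
\item We have $\ev_{U,C}(1)\simeq T^C$. More generally, let $I\to U\times_XV$ be the finite \'etale scheme of embeddings $A\hookrightarrow C$, with projections $a\colon I\to U$ and $b\colon I\to V$. Then, naturally in $K\in\cV(V)$,
$$\ev_{U,C}F_{V,A}(K)\simeq a_\sharp(T^{C\setminus A}\wedge b^*K).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functors $\ev_{U,C}$ are jointly conservative and preserve sifted colimits by definition. It thus suffices to check that they preserve finite coproducts of objects of $\cG_X$, and that the lax linearity map is an equivalence on $V'_+$ and $F(V,A)$. Both follow from Lemma~\ref{sections}(2). The claims about $N$ can now be tested on the sections over connected schemes, where they hold by the fixed point description.

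(2) The strict norm of a pointed Galois sheaf $K$ along $C\to U$ has sections $\bigwedge_iK(C_i)$ over a connected scheme $W$, where the $C_i$ are the components of $C\times_UW$. It therefore preserves sectionwise equivalences. Resolving $K$ by Lemma~\ref{quillen}, we see that it agrees with the norm in $\cV$. In particular, $T^C$ is the discrete presheaf $\Sph(-,C)$.

For connected $W$ and $K'\in\cV(I)$ we have $(a_\sharp K')(W)=\bigvee_f(f^*K')(W)$, where $f$ runs through the $U$-maps $W\to I$. This is clear for representable $K'$, and both sides preserve colimits. The asserted formula for $K=V'_+$ is therefore Lemma~\ref{sections}(2), a natural isomorphism of discrete presheaves. It extends to all $K$ by sifted colimits.
\end{proof}

Let $\lambda\colon F(S,S)\wedge\Sigma^\infty T\to1$ be adjoint to the identity of $T=\Sph_1$. For a cover $q\colon B\to U$ we pull $\lambda$ back to $B$ and apply $q_\otimes$. This gives a map in $\cL(U)$,
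$$\lambda_B\colon F(U,B)\wedge\Sigma^\infty T^B\to1.$$
It is adjoint to the identification $T^B\simeq\ev_{U,B}(1)$. As the target is a Galois sheaf, this can be checked after splitting $B$, and then $\lambda_B$ is a smash power of~$\lambda$.

\begin{definition}\label{stable}
The \emph{stable equivalences} in $\cL(X)$ are the strongly saturated class generated by the following maps, for all $u\colon U\to X$ in $\Sm_X$ and all covers $A$ and $B$ of~$U$:
\begin{enumerate}
\item[(a)] the maps $F_{U,A}(g)$, where $g$ is a motivic equivalence in $\cV(U)$;
\item[(b)] the maps $u_\sharp(F(U,A)\wedge\lambda_B)$.
\end{enumerate}
This class is generated by a set, and we write $\cL^\st(X)$ for the localization. A map of spectra is a stable equivalence if its nerve is one.
\end{definition}

Thus $M$ is local if all $\ev_{U,A}M$ are motivic spaces and all the maps $\ev_{U,A}M\to\Hom(T^B,\ev_{U,A\sqcup B}M)$ are equivalences. For split covers this is the usual definition of a motivic $\Omega$-spectrum.

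\subsection{Invariance properties}

\begin{proposition}\label{normsstable}
The functors $f^*$, $u_\sharp$, $M\wedge-$ and $p_\otimes$ preserve stable equivalences. Consequently $\cL^\st$ is a normed category, and $\NAlg(\cL)\to\NAlg(\cL^\st)$ is a reflective localization at the underlying stable equivalences.
\end{proposition}

\begin{proof}
The functors $f^*$, $u_\sharp$ and $F(V,C)\wedge-$ preserve colimits and take the maps (a) and (b) to maps of the same kind. Hence they preserve stable equivalences, and so does $M\wedge-$ for every~$M$.

Let $p\colon Y\to X$ be finite \'etale. Consider the class $\mathcal E_Y$ of all maps
$$u_\sharp(M\wedge\Sigma^\infty g\wedge\lambda_B),$$
where $u\colon U\to Y$ is in $\Sm_Y$, $M\in\cL(U)$, $g$ is a motivic equivalence and $B$ is a cover of $U$. These maps are stable equivalences. They include the maps (a) and (b) and all equivalences. They are closed under finite coproducts, as one sees by taking disjoint unions of the schemes $U$. By \cite[Lemma~2.10]{BH}, the strong saturation of such a class is its closure under sifted colimits and the two-out-of-three property.

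Since $p_\otimes$ preserves sifted colimits, it remains to show $p_\otimes\mathcal E_Y\subset\mathcal E_X$. By \eqref{distributive}, the norm of the above map is
$$u'_\sharp\bigl(p'_\otimes e^*M\wedge\Sigma^\infty p'_\otimes e^*g\wedge\lambda_{e^*B}\bigr),$$
where $e^*B$ is regarded as a cover of $U'$. The map $p'_\otimes e^*g$ is a motivic equivalence by (N2), as required.

The last claim follows from Lemma~\ref{adjunction}. Its hypothesis holds because $x_\sharp$ preserves stable equivalences, so that $x^*$ preserves local objects.
\end{proof}

The map $\lambda$ makes $T$ invertible in $\cL^\st(X)$. Hence $\Sigma^\infty$ factors through $\SH(X)$, and by (N2) these factorizations form a normed functor $\sigma\colon\SH\to\cL^\st$.

\begin{theorem}\label{comparison}
The functor $\sigma\colon\SH\to\cL^\st$ is an equivalence of normed categories.
\end{theorem}

\begin{proof}
We fix $X$ and show that $\sigma_X$ is an equivalence. Let $\cL^\mot$ be the localization of $\cL(X)$ at the maps (a) alone. It is an algebra over $\Hp(X)$. By Lemma~\ref{evaluation}, the functors $\ev_{U,C}$ send the maps (a), and hence their saturation, to motivic equivalences. We therefore obtain adjunctions
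\begin{equation}\label{motadjunction}
F_{U,A}\colon\Hp(U)\rightleftarrows\cL^\mot:\!\ev_{U,A}
\end{equation}
in which \emph{both} functors preserve colimits and are $\Hp(X)$-linear.

The map $\lambda_B$ gives a linear transformation $F_{U,A\sqcup B}(T^B\wedge-)\to F_{U,A}$. Its mate is a linear transformation
$$\mu\colon T^B\wedge\ev_{U,A}\to\ev_{U,A\sqcup B}.$$
On the unit object, $\mu$ is the multiplication $T^B\wedge T^A\to T^{A\sqcup B}$ of $\Sph$, which is an equivalence. By linearity, $\mu F_{X,\emptyset}$ is an equivalence. Likewise, the unit $\mathrm{id}\to\ev_{X,\emptyset}F_{X,\emptyset}$ is an equivalence.

We now extend scalars along $\Hp(X)\to\SH(X)$. This operation preserves linear adjunctions, mates and equivalences. It turns $\Hp(U)$ into $\SH(U)$. Writing $\cL'=\cL^\mot\otimes_{\Hp(X)}\SH(X)$, we get adjunctions $\SH(U)\rightleftarrows\cL'$, for which we keep the notation. The functor $F_{X,\emptyset}\colon\SH(X)\to\cL'$ is fully faithful and $\mu F_{X,\emptyset}$ is an equivalence.

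The extension of scalars does not change $\cL^\st(X)$, in which $T$ is already invertible. As $\SH(U)$ is generated under colimits by the objects $T^{-k}\wedge V_+$, it follows that $\cL^\st(X)$ is the localization of $\cL'$ at the maps
\begin{equation}\label{lambdaprime}
F_{U,A\sqcup B}(T^B\wedge E')\to F_{U,A}(E'),\qquad E'\in\SH(U).
\end{equation}
The functor $\sigma_X$ is the composite of $F_{X,\emptyset}$ with this localization.

An object $M\in\cL'$ is local for \eqref{lambdaprime} if all maps $\ev_{U,A}M\to\Hom(T^B,\ev_{U,A\sqcup B}M)$ are equivalences. The object $T^B$ is invertible in $\SH(U)$, being the norm of an invertible object. So $M$ is local precisely if $\mu$ is an equivalence on $M$ for all $U$, $A$ and $B$. We conclude that $F_{X,\emptyset}$ takes values in local objects. Hence $\sigma_X$ is fully faithful.

Finally, \eqref{lambdaprime} shows that in $\cL^\st(X)$
$$F(U,A)\simeq F_{U,A}(T^A\wedge(T^A)^{-1})\simeq F_{U,\emptyset}((T^A)^{-1})\simeq\sigma_X(u_\sharp(T^A)^{-1}).$$
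These objects generate $\cL^\st(X)$ under colimits, so $\sigma_X$ is essentially surjective.
\end{proof}

In particular, $\cL^\st(X)$ is stable. A map is therefore a stable equivalence if and only if its cofiber is stably contractible. The second part of the next proof is a variant of the argument for \cite[Theorem~9]{GG}.

\begin{proposition}\label{positive}
A map $f$ in $\cL(S)$ is a stable equivalence in each of the following cases.
\begin{enumerate}
\item All $\ev_{U,A}(f)$ are motivic equivalences.
\item The map $f$ is a positive level equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The right adjoints in \eqref{motadjunction} are jointly conservative, so $f$ becomes invertible in $\cL^\mot$.

(2) Let $M$ be the cofiber of $f$ and $M\to M'$ its stable localization. Put $\Theta=\Hom(F(S,S)\wedge\Sigma^\infty T,-)$. We have $(\Theta M)(U,A)=\Map(T,\ev_{U,A\sqcup U}M)$, which is contractible because $A\sqcup U$ is positive. The map $\lambda$ induces a transformation $\mathrm{id}\to\Theta$, which is an equivalence on the local object $M'$. Thus $M\to M'\simeq\Theta M'$ factors through $\Theta M\simeq*$. A null localization map has a zero target, so $M$ is stably contractible.
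\end{proof}

\subsection{Existence}

\begin{theorem}\label{existence}
The category $\sSpt$ has a left proper combinatorial model structure whose weak equivalences are the stable equivalences and whose generating cofibrations are
$$F(U,A)\wedge\partial\Delta^n_+\to F(U,A)\wedge\Delta^n_+,\qquad A\text{ positive},\ n\ge0.$$
It presents $\SH(S)$. We call it the \emph{positive stable model structure}.
\end{theorem}

\begin{proof}
We verify the hypotheses of \cite[Proposition~A.2.6.13]{HTT}. The stable equivalences in $\cL(S)$ form an accessible class closed under filtered colimits, and $N$ preserves filtered colimits. So the stable equivalences in $\sSpt$ form a perfect class.

Pushouts of the generating cofibrations are monomorphisms. By Lemma~\ref{evaluation}(1), stable equivalences are preserved by pushout along monomorphisms. A map with the right lifting property for the generating cofibrations is a positive level equivalence, hence a stable equivalence by Proposition~\ref{positive}. The last claim follows from Lemma~\ref{quillen} and Theorem~\ref{comparison}.
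\end{proof}

A cell complex for this model structure is degreewise a wedge of objects $F(U,A)$ with $A$ positive. In particular, cofibrant spectra are flat.

\subsection{Symmetricity properties}

\begin{definition}
Let $K$ be a simplicial Galois sheaf on $\Sm_S$ with an action of $\Sigma_n$, and let $B$ be a cover of $U$ of degree $n$. The \emph{twisted form} $K[B]$ is the simplicial sheaf $W\mapsto\Hom_{\Sigma_n}(P_B\times_UW,K)$ on $\Sm_U$. An equivariant map $K\to K'$ is a \emph{twisted equivalence} if $K[B]\to K'[B]$ is a motivic equivalence over $U$ for all $U$ and~$B$.
\end{definition}

\begin{proposition}\label{symmetric}
Let $M\in\sSpt$ be cofibrant.
\begin{enumerate}
\item If $M$ is stably contractible and $n\ge1$, then $Y\wedge_{\Sigma_n}M^{\wedge n}$ is stably contractible for every spectrum $Y$ with an action of~$\Sigma_n$.
\item The functor $K\mapsto K_+\wedge_{\Sigma_n}M^{\wedge n}$ sends twisted equivalences to stable equivalences.
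\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two observations. First, $M$ is a retract of a spectrum that is degreewise of the form $\Sph\otimes Z$, with $Z$ trivial in level zero. By Lemma~\ref{sections}(3) and passage to diagonals, the functor $-\wedge_{\Sigma_n}M^{\wedge n}$ therefore sends a map that is a weak equivalence on all $Y(W,C;B)$ to a level equivalence.

Second, let $u\colon U\to S$ be in $\Sm_S$, and let $A$ and $q\colon B\to U$ be covers, the latter of degree $n$. The $\Sigma_n$-spectrum $F(P_B,A)$ corepresents $Y\mapsto Y(U,A;B)$. The construction of $q_\otimes$ by descent identifies $F(P_B,A)\wedge_{\Sigma_n}M^{\wedge n}$ with $u_\sharp(F(U,A)\wedge q_\otimes M_B)$. As $M$ is flat, we get
\begin{equation}\label{orbits}
N\bigl(F(P_B,A)\wedge_{\Sigma_n}M^{\wedge n}\bigr)\simeq u_\sharp\bigl(F(U,A)\wedge q_\otimes(NM)_B\bigr).
\end{equation}

(1) By Lemma~\ref{quillen} and the first observation, we may assume that $Y$ is degreewise a wedge of objects $F(P_B,A)$. By Lemma~\ref{evaluation}(1) we may then assume $Y=F(P_B,A)$. Since $q$ is surjective, $q_\otimes(*)=*$. So the claim follows from \eqref{orbits} and Proposition~\ref{normsstable}.

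(2) Let $\cP^n\subset\cP_S$ consist of the pairs of degree $n$. Via $(U,B)\mapsto P_B$ it is a full subcategory of the $\Sigma_n$-sheaves. Let $D\colon\PS(\cP^n)\to\cL(S)$ be the colimit-preserving extension of
$$(U,B)\mapsto N(P_{B+}\wedge_{\Sigma_n}M^{\wedge n})\simeq u_\sharp q_\otimes(NM)_B.$$
Resolving $K$ by Lemma~\ref{quillen} and using the first observation, we obtain a natural equivalence $D(NK)\simeq N(K_+\wedge_{\Sigma_n}M^{\wedge n})$.

For $V\in\Sm_U$ we have $D(V,B)\simeq u_\sharp(\Sigma^\infty V_+\wedge q_\otimes(NM)_B)$, naturally in $V$. Hence $D$ sends the Nisnevich sieves of the objects $(U,B)$ and the projections $(U\times\mathbf A^1,B)\to(U,B)$ to stable equivalences. It remains to show that twisted equivalences lie in the strong saturation of these maps.

The restriction functors $\PS(\cP^n)\to\PS(\Sm_U)$, which send $NK$ to $K[B]$, preserve colimits and local objects. They send $(V,B')$ to the scheme of isomorphisms $B\cong B'$ over $U\times_SV$. So they send the above sieves and projections over $V$ to their pullbacks to this scheme, which are motivic equivalences. Thus they commute with the localizations. As they are jointly conservative, the claim follows.
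\end{proof}

\section{Operadic algebras in symmetric spectra}\label{operads}

Operads are symmetric and have one color. We write $O\circ M=\bigvee_nO_n\wedge_{\Sigma_n}M^{\wedge n}$ for the free $O$-algebra. An operad in simplicial Galois sheaves acts on spectra through~$\Sigma^\infty_+$.

\begin{theorem}\label{admissible}
Every operad $O$ in $\sSpt$ is admissible: the $O$-algebras carry a combinatorial model structure whose weak equivalences and fibrations are created in the positive stable model structure.
\end{theorem}

\begin{proof}
By the transfer principle, it suffices to show that a pushout $E\to E'$ of $O\circ j$ is a stable equivalence for every acyclic cofibration $j$. As a map of spectra, $E\to E'$ is a countable composite of pushouts of maps
$$Y_n\wedge_{\Sigma_n}j^{\square n},\qquad n\ge1,$$
where $Y_n$ is the $n$th level of the enveloping operad of $E$ and $\square$ is the pushout product; see \cite[\S12]{EM} and \cite[\S5]{PS2}.

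The map $j$ is a retract of a map that is degreewise the inclusion of a wedge summand. Hence $Y_n\wedge_{\Sigma_n}j^{\square n}$ is a monomorphism. Its cofiber is $Y_n\wedge_{\Sigma_n}M^{\wedge n}$, where $M$ is the cofiber of $j$. Since $M$ is cofibrant and stably contractible, this cofiber is stably contractible by Proposition~\ref{symmetric}(1). Every pushout of the map is again a monomorphism with the same cofiber, hence a stable equivalence. Finally, stable equivalences are closed under transfinite composition.
\end{proof}

\begin{theorem}\label{rectification}
Let $O\to O'$ be a map of operads in simplicial Galois sheaves such that every $O_n\to O'_n$ is a twisted equivalence. Then $O'\circ_O-$ is a left Quillen equivalence from $O$-algebras to $O'$-algebras in $\sSpt$.
\end{theorem}

\begin{proof}
The right adjoint creates weak equivalences and fibrations. So we must show that the unit $E\to O'\circ_OE$ is a stable equivalence for every cell algebra $E$. The generating cofibrations have finitely presentable source and target. Passing to a filtered colimit, we may therefore assume that $E$ has finitely many cells $G_j\wedge\Delta^{k_j}_+$, $j=1,\dots,r$, attached in this order.

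In simplicial degree $m$, the algebra $E$ is free on a wedge of copies of the $G_j$, indexed by the surjections $[m]\to[k_j]$. Assign a weight $w_j>0$ to the copies of $G_j$. This grades $E$ in each simplicial degree. By finite presentability we can choose the weights inductively so that the attaching map of the $j$th cell lands in weights less than $w_j$.

The parts of weight at most $w$ then form an exhaustive filtration of $E$ by subspectra, indexed by $w\ge0$. Its associated graded object is $O\circ M$, where $M=\bigvee_jG_j\wedge(\Delta^{k_j}_+/\partial\Delta^{k_j}_+)$. The algebra $O'\circ_OE$ has the same cells and inherits such a filtration. On associated graded objects the unit is $O\circ M\to O'\circ M$, which is a stable equivalence by Proposition~\ref{symmetric}(2). So is each of its weight summands. We conclude by induction on $w$ and passage to the colimit.
\end{proof}

\begin{remark}
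The hypothesis fails for the map from the Barratt--Eccles operad to the commutative operad. If $B\to U$ is a cover of degree two that is nonsplit at a generic point, then the stalk of $(\mathrm E\Sigma_2)[B]$ at that point is empty.
\end{remark}

\section{Normed spectra and commutative ring spectra}\label{normed}

We first describe normed algebras in $\cL$ and in $\PS(\cP)$ as functors. Let $\cD$ be $\cG$ or $\cP$, and let $\cT_\cD\to\Span$ be the cocartesian fibration classified by $X\mapsto\cD_X^\op$. Its objects are pairs $(X;G)$ with $G\in\cD_X$. A morphism $(X;G)\to(X';G')$ consists of a span $X\xleftarrow fY\xrightarrow pX'$ and a map $G'\to p_\otimes f^*G$. For $x\colon X\to S$, the unit $G\to x^*x_\sharp G$ defines a morphism
$$\kappa\colon(S;x_\sharp G)\to(X;G).$$

\begin{lemma}\label{functors}
The $\infty$-category $\NAlg(\PS(\cD))$ consists of the functors from $\cT_\cD$ to spaces that preserve finite products in each fiber and invert all maps $\kappa$. In particular, it is presentable, and the forgetful functor to $\PS(\cD_S)$ preserves limits and sifted colimits.
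\end{lemma}

\begin{proof}
The fibration with fibers $\mathrm{PSh}(\cD_X)$ and left Kan extensions as transition functors is also the cartesian fibration given by the restriction functors. Its sections are therefore the functors on $\cT_\cD$ \cite[Proposition~7.3]{GHN}. The fibration of $\PS(\cD)$ is a full subfibration, and its sections are singled out by the first condition.

The functor $x^*$ is restriction along $x_\sharp$. For a section $E$, the value of $x^*E_S\to E_X$ at $G$ is thus $E(\kappa)$. This identifies the second condition. Both conditions define an accessible localization and are stable under pointwise limits and sifted colimits.
\end{proof}

By (N1), a commutative monoid $E$ in $\Spt_S$ is a normed algebra in $\Spt$. It therefore defines a functor
$$(X;G)\mapsto\Hom(G,E_X)$$
on $\cT_\cG$, which satisfies the conditions of Lemma~\ref{functors}. Applying this in each simplicial degree and realizing, we obtain a functor
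$$\Phi\colon\CAlg(\sSpt)\to\NAlg(\cL).$$
The object underlying $\Phi(E)$ is $N(E)$. The next statement is the key step.

\begin{proposition}\label{free}
Let $A$ be a positive cover of $V\in\Sm_S$ and $G=F(V,A)$. Then $\Phi(\Sym G)$ is the free normed algebra in $\cL$ on~$G$.
\end{proposition}

\begin{proof}
We first compute the free normed algebra on $(V,A)$ in $\PS(\cP)$. Write the objects of $\cT_\cP$ as $(X;U,A)$, and let $\cT_0$ be the full subcategory of those with $U=X$. By the universal property of Weil restriction, a morphism $(X;U,A)\to(W;W,C)$ consists of
\begin{equation}\label{data}
\text{a cover }B\to W,\quad\text{a map }g\colon B\to U,\quad\text{an isomorphism }C\cong g^*A\text{ over }W.
\end{equation}
This description does not involve $X$. Hence the map $\rho\colon(X;U,A)\to(U;U,A)$, given by the backward map $U\to X$ and the diagonal of $U$, is a reflection into~$\cT_0$.

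The composite $\rho\kappa\colon(S;U,A)\to(U;U,A)$ is itself both a map $\rho$ and a map $\kappa$. So a functor inverts all maps $\kappa$ if and only if it inverts all maps $\rho$. By Lemma~\ref{functors}, normed algebras in $\PS(\cP)$ are therefore the functors on $\cT_0$ that send finite disjoint unions of pairs to products. Corepresentable functors have this property by \eqref{data}. By the Yoneda lemma, the free normed algebra $Z'$ on $(V,A)$ is given as follows: $Z'(W,C)$ is the groupoid of data \eqref{data} with $U=V$.

Since $A$ is positive, the map $C\cong g^*A\to B$ is surjective. The data \eqref{data} thus have no nontrivial automorphisms, and $Z'$ is a Galois sheaf of sets. Its value on $\tilde W$ is the set of partitions of the finite set $C$ into nonempty blocks, with an element of $h(V,A)$ on each block. This is also the value of the free commutative monoid $Z=\Sym h(V,A)$ in unpointed symmetric sequences.

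We have $\Sym G=\Sph\otimes Z_+$. The generator of $\Sym G$ induces a map of normed algebras from $Z'$ to the restriction of $\Phi(\Sym G)$ along $F\colon\cP\to\cG$. The norm along a split cover is the product. Over $\tilde W$, this map therefore sends a partition to the product of the elements on its blocks. So it identifies $Z'$ with the subsheaf $Z\subset\Sph\otimes Z_+$.

Now consider the normed functor $F_!\colon\PS(\cP)\to\cL$. Its right adjoint is restriction along $F$, which commutes with $x^*$ because $F$ commutes with $x_\sharp$. By Lemma~\ref{adjunction}, $F_!Z'$ is the free normed algebra on $G$. We obtain a map $F_!Z'\to\Phi(\Sym G)$, whose underlying map is the natural map
$$F_!(NZ)\to N(\Sph\otimes Z_+).$$
This natural map is an equivalence for every simplicial symmetric sequence $Z$. Indeed, it is one if $Z$ is degreewise a coproduct of objects $h(U,A)$. Both sides preserve level equivalences in $Z$, the right one by Lemma~\ref{sections}(1). The general case thus follows from Lemma~\ref{quillen}.
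\end{proof}

\begin{theorem}\label{main}
The composite
$$\CAlg(\sSpt)\xrightarrow{\ \Phi\ }\NAlg(\cL)\to\NAlg(\cL^\st)\simeq\NAlg(\SH)$$
is a localization at the stable equivalences, and it is compatible with the forgetful functors to $\SH(S)$. In other words, the positive stable model structure on strictly commutative ring spectra presents the $\infty$-category of normed motivic spectra over~$S$.
\end{theorem}

\begin{proof}
Let $\cK\subset\CAlg(\Spt_S)$ be the full subcategory of the objects $\Sym G$, where $G=F(V,A)$ with $A$ positive. By Lemma~\ref{quillen}, the nerve
$$N_\cK\colon\CAlg(\sSpt)\to\PS(\cK)$$
is a localization at the positive level equivalences.

By Proposition~\ref{free}, for every $E\in\CAlg(\sSpt)$ the natural map
\begin{equation}\label{nerves}
|\Hom(\Sym G,E_\bullet)|\to\Map(\Phi\Sym G,\Phi E)
\end{equation}
is an equivalence, since both sides are $(NE)(G)$. In particular, $\Phi$ is fully faithful on $\cK$. It preserves finite coproducts in $\cK$, because both free algebra functors do. The objects $\Phi\Sym G$ are compact and projective by Lemma~\ref{functors}. Hence $\Phi|_\cK$ extends to a fully faithful colimit-preserving functor $\PS(\cK)\to\NAlg(\cL)$ \cite[Proposition~5.5.8.22]{HTT}.

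Its right adjoint $\Psi$ is therefore a localization, and it inverts exactly the positive level equivalences. By \eqref{nerves}, $\Psi\Phi\simeq N_\cK$.

By Proposition~\ref{normsstable} and Theorem~\ref{comparison}, the functor $\NAlg(\cL)\to\NAlg(\SH)$ is a localization at the stable equivalences. These include the positive level equivalences by Proposition~\ref{positive}. So this functor factors as $\Psi$ followed by a localization $\PS(\cK)\to\NAlg(\SH)$.

The functor in the statement is thus the composite of $N_\cK$ with this localization. Since $N_\cK$ is a localization that is essentially surjective on arrows, the composite is a localization. The object underlying $\Phi(E)$ is $N(E)$, so the inverted maps are the stable equivalences.
\end{proof}

\begin{remark}
Both positivity and the sheaf condition are needed for Proposition~\ref{free}. If $A$ is empty, the data \eqref{data} can have automorphisms, which a strict quotient forgets. If the symmetric powers are formed in presheaves, only the data with $B$ split are obtained.
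\end{remark}

\section{Applications}

\subsection{\'Etale sheaves and presheaves}

A commutative ring spectrum in \'etale sheaves is in particular one in Galois sheaves, so it makes sense to speak of stable equivalences between such objects.

\begin{corollary}\label{etale}
Each of the following localizations is equivalent to $\NAlg(\SH)$.
\begin{enumerate}
\item Commutative symmetric $\mathbf P^1$-ring spectra in simplicial \'etale sheaves, localized at the stable equivalences.
\item Commutative symmetric $\mathbf P^1$-ring spectra in simplicial presheaves, localized at the maps whose \'etale sheafification is a stable equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
\'Etale sheafification $a$ is symmetric monoidal. The category in (1) is therefore reflective both in $\CAlg(\sSpt)$ and in the category in (2). By Theorem~\ref{main} it suffices to show that $E\to aE$ is a stable equivalence for all $E\in\CAlg(\sSpt)$.

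Let $W$ be the henselization of a smooth $S$-scheme at a point, and let $\Gamma$ be the Galois group of its residue field. The strict henselization $W^{\mathrm{sh}}$ is a pro-Galois cover of $W$. For a Galois sheaf $K$ we thus have $K(W)=K(W^{\mathrm{sh}})^\Gamma=(aK)(W)$. Sheafification commutes with twisting by a cover. Hence every $\ev_{U,A}(E\to aE)$ is degreewise an isomorphism on Nisnevich stalks, and Proposition~\ref{positive}(1) applies.
\end{proof}

The category in (2) is the one considered in \cite{Hor,PS}. The same category thus models both $\mathrm E_\infty$-rings and normed spectra, for two different classes of weak equivalences.

\subsection{The operad of linear embeddings}

Let $\mathcal O^\infty$ be the free $\mathcal O$-module on $e_1,e_2,\dots$. Let $\mathrm{Emb}_n(U)$ be the set of linear maps $(\mathcal O_U^\infty)^n\to\mathcal O_U^\infty$ that are injective on every fiber. These Galois sheaves form an operad under composition, and $\Sigma_n$ acts freely on $\mathrm{Emb}_n$. An algebraic version of the linear isometries operad was first studied by Hu \cite{Hu}.

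\begin{corollary}\label{linear}
Let $O$ be an operad in simplicial Galois sheaves such that all twisted forms $O_n[B]$ are motivically contractible. Then $O$-algebras in $\sSpt$ present $\NAlg(\SH)$. This applies to $O=\mathrm{Emb}$.
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{rectification} and~\ref{main}. For $q\colon B\to U$, the sheaf $\mathrm{Emb}_n[B]$ consists of the fiberwise injective maps $f\colon q_*\mathcal O_B\otimes\mathcal O^\infty\to\mathcal O^\infty$. Contractibility is Zariski local on $U$, so we may assume that $q_*\mathcal O_B$ is free. Then there is a section $f_0$ whose image lies in the span of the odd basis vectors.

Let $s(e_i)=e_{2i}$. The maps $((1-t)\,\mathrm{id}+ts)f$ and $(1-t)sf+tf_0$ are fiberwise injective over $\mathbf A^1$. For the first, consider the highest nonzero coordinate if $t\ne0$. For the second, consider the even and odd coordinates separately. Together they form an $\mathbf A^1$-homotopy from the identity of $\mathrm{Emb}_n[B]$ to the constant map~$f_0$.
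\end{proof}

\subsection{Symmetric powers and relative algebras}

\begin{corollary}\label{powers}
For a cofibrant spectrum $M$, the commutative ring spectrum $\bigvee_nM^{\wedge n}/\Sigma_n$ represents the free normed spectrum on $M$. Its $n$th summand is the colimit of the objects $u_\sharp q_\otimes M_B\in\SH(S)$ over all pairs $(U,B)$ of degree~$n$.
\end{corollary}

\begin{proof}
By Theorems \ref{admissible} and~\ref{main}, the left derived functor of $\Sym$ is left adjoint to the forgetful functor $\NAlg(\SH)\to\SH(S)$. The $n$th summand is the value of the functor $D$ from the proof of Proposition~\ref{symmetric} on the terminal object, which is the colimit of all representables.
\end{proof}

Colimits of this form are the motivic extended powers of Bachmann, Elmanto and Heller \cite{BEH}.

\begin{example}
Let $M\to\Sph$ be a cofibrant replacement. It induces a natural stable equivalence $D(U,B)\to\Sigma^\infty U_+$. Hence $M^{\wedge n}/\Sigma_n$ represents $\Sigma^\infty_+\mathrm B_{\text{\'et}}\Sigma_n$, where $\mathrm B_{\text{\'et}}\Sigma_n$ is the stack of covers of degree $n$. The corresponding construction in the model category of \cite{PS} yields the constant classifying space $\mathrm B\Sigma_n$ instead.
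\end{example}

\begin{corollary}\label{relative}
The model category $\CAlg(\sSpt)$ is left proper. Consequently, for every commutative ring spectrum $E$, strictly commutative $E$-algebras present the $\infty$-category of normed spectra under~$E$.
\end{corollary}

\begin{proof}
We first show that $Y\mapsto Y\otimes Z$ preserves stable equivalences for every pointed simplicial symmetric sequence $Z$. By Lemma~\ref{sections}(1), $\otimes$ preserves level equivalences in both variables. By Lemma~\ref{quillen} we may thus assume that $Y$ and $\Sph\otimes Z$ are flat. Then $N(Y\otimes Z)\simeq NY\wedge N(\Sph\otimes Z)$, and Proposition~\ref{normsstable} applies.

Now attach to $E$ the free commutative monoid on a generating cofibration. The cofiber of that cofibration has the form $\Sph\otimes Z$. Filtering by the degree in the new cell gives a sequence of monomorphisms with cofibers $E\otimes\Sym^nZ$. These depend on $E$ only up to stable equivalence, and hence so does the pushout. Left properness follows by passing to transfinite composites and retracts.

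In a left proper model category, the objects under any given object present the corresponding slice $\infty$-category \cite[\S7.6]{Cis}. Together with Theorem~\ref{main}, this proves the second claim.
\end{proof}

\end{document}
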